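\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\M}{\mathrm M}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Polynomial representation functions]{The question of S\'ark\"ozy and S\'os for polynomial and linear recurrent representation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

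\begin{abstract}
Let $b_0<\dots<b_m$ and $e_0,\dots,e_m$ be positive integers. For an infinite set $\A$ of non-negative integers, consider the number of solutions of
$$n=b_0(a_{0,1}+\dots+a_{0,e_0})+\dots+b_m(a_{m,1}+\dots+a_{m,e_m}),\quad a_{i,j}\in\A.$$
We determine all forms for which this number can be a polynomial in $n$ for large $n$. Apart from $x_1+\dots+x_h$, they are the forms with $\gcd(b_0,\dots,b_m)=1$ whose Dirichlet polynomial $\sum e_ib_i^{-s}$ is divisible by $1+k^{-s}+\dots+k^{-(q-1)s}$ for some $k,q\ge2$. If there is no such divisor, the number of solutions satisfies no linear recurrence unless $\A$ is eventually periodic. We also determine exactly when the underlying functional equation has a solution in complex power series. These results extend the theorem of Li and Ma beyond constant functions and replace its hypothesis by necessary and sufficient conditions.
\end{abstract}

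\maketitle

\section{Introduction}

For an infinite set $\A$ of non-negative integers, let $r(n,\A)$ count the pairs $(a,a')\in\A^2$ with $a+a'=n$. Erd\H{o}s and Tur\'an \cite{ET} showed that this function is never eventually constant, and Dirac \cite{Dirac} gave an elementary proof. Unequal weights change the situation.

\textbf{Example of Moser} (\cite{Moser} for $q=2$): Let $k,q\ge2$, and let $\A$ consist of the integers whose digits in base $k$ vanish at all positions not divisible by $q$. Then every $n\ge0$ has exactly one representation $n=a_0+ka_1+\dots+k^{q-1}a_{q-1}$ with $a_i\in\A$.

\textbf{Question} (S\'ark\"ozy and S\'os \cite{SS}): Which linear forms have an eventually constant representation function on some infinite set?

As in \cite{LM}, we describe a form by $\M=\{(b_0,e_0),\dots,(b_m,e_m)\}$, where $0<b_0<\dots<b_m$ are the coefficients and $e_i\ge1$ are their multiplicities. The form has $h=e_0+\dots+e_m$ variables, and $r_\M(n,\A)$ is the number of solutions of
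$$n=\sum_{i=0}^m b_i(a_{i,1}+\dots+a_{i,e_i}),\qquad a_{i,j}\in\A.$$
We call $\M$ \emph{primitive} if $\gcd(b_0,\dots,b_m)=1$.

Cilleruelo and Ru\'e \cite{CR} answered the question for $h=2$. Ru\'e \cite{Rue} widened it from constants to polynomials, and proved that $r_\M(n,\A)$ is not eventually a polynomial of degree less than $\gcd(e_0,\dots,e_m)-1$. Our starting point is the following result.

\textbf{Theorem} (Li and Ma \cite{LM}): Suppose that $m\ge1$ and that some prime power divides $b_0$ but none of $b_1,\dots,b_m$. Then $r_\M(n,\A)$ is not eventually constant for any infinite $\A$.

Ru\'e and Spiegel \cite{RS} reached the same conclusion when each $b_i$ is a non-empty product of distinct members of a fixed set of pairwise coprime integers greater than $1$. For forms with distinct coefficients, Kiss and S\'andor \cite{KS} found all cases in which $r_\M(n,\A)=1$ for every $n\ge0$. T\'afula \cite{Taf} constructed asymptotic bases with bounded representation function for many further forms.

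In this paper we settle the polynomial question for every form with positive coefficients. Take an indeterminate $T_p$ for each prime $p$, put $T_n=\prod_pT_p^{\ord_p n}$, and attach to $\M$ the polynomial
$$D=e_0T_{b_0}+\dots+e_mT_{b_m}\in\ZZ[T]=\ZZ[T_2,T_3,T_5,\dots].$$
We say that $\M$ has a \emph{Moser factor} if $D$ is divisible by $1+T_k+\dots+T_k^{q-1}$ for some $k,q\ge2$.

\begin{theorem}\label{poly}
There is an infinite set $\A$ such that $r_\M(n,\A)$ is a polynomial in $n$ for all large $n$ if and only if either $\M=\{(1,h)\}$, or $\M$ is primitive and has a Moser factor.
\end{theorem}

If $\A$ is eventually periodic, then $r_\M(n,\A)$ satisfies a linear recurrence. The same condition decides whether there are other sets with this property.

\begin{theorem}\label{rec}
If $\M$ has no Moser factor and $\A$ is not eventually periodic, then $\sum_n r_\M(n,\A)x^n$ has the unit circle as a natural boundary. In particular, $r_\M(n,\A)$ satisfies no non-trivial linear recurrence with constant or polynomial coefficients.

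If $\M$ has a Moser factor, then this series is rational for some $\A$ which is not eventually periodic.
\end{theorem}

The forms of Li and Ma have no Moser factor (Remark \ref{LMrem}). Neither do the forms with coefficients $(1,1,2)$, $(1,2,6)$ and $(1,2,8)$, which were left open in \cite{RS}. On the other hand, the coefficients $(2,3,4,6)$ give $D=(1+T_2)(T_2+T_3)$. For this form, Section 7 exhibits a set with $r_\M(n,\A)=216(n-860)$ for all large $n$.

We can also locate the degree of the polynomial. For $k\ge2$ there is a unique expansion
\begin{equation}\label{strings}
D=\sum_{k\nmid v}T_vD_v(T_k),\qquad D_v\in\ZZ[y].
\end{equation}
Let polynomials in $y$ act on sequences by $(y^j*s)(n)=s(n-j)$. A \emph{$k$-complement} of $\M$ is a periodic sequence $s:\ZZ\to\ZZ_{\ge0}$ such that every $D_v*s$ is constant. A \emph{complement} is a $k$-complement for some $k$. We write $\bar s$ for the mean of $s$, and call the integer $h\bar s=\sum_vD_v*s$ its \emph{level}. Thus $s$ is a simultaneous multiple tiling of $\ZZ$; compare \cite{Stein}.

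Let $\Phi_n$ be the $n$-th cyclotomic polynomial, and put
$$N_k=\prod_{\Phi_{p^a}(T_k)\mid D}p,\qquad N=\operatorname{lcm}\{N_k:k\ge2\},$$
where the product is over prime powers $p^a>1$. We shall see that $N$ divides $h/\gcd(e_0,\dots,e_m)$, so the next theorem contains Ru\'e's bound.

\begin{theorem}\label{deg}
Let $\M\ne\{(1,h)\}$ be primitive. Call $d\ge0$ attained if $r_\M(n,\A)$ is eventually a polynomial of degree $d$ for some infinite $\A$.
\begin{enumerate}
\item If $d$ is attained, then $d+1=jh/N$ for an integer $1\le j<N$, and $\M$ has a non-constant complement of level at most $d+1$.
\item If $\M$ has a non-constant complement of level $d+1$ with values in $\{0,1\}$, then $d$ is attained.
\item If $h$ is a prime power, the attained degrees are exactly the numbers $jh/N-1$ with $1\le j<N$.
\end{enumerate}
\end{theorem}

For general $h$ we do not determine the whole set of attained degrees.

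Several ideas below come from earlier work. From \cite{LM} we take the passage to the cyclotomic part, the expansion into powers of the $1-x^n$, and the use of Vandermonde determinants and Gauss's lemma. Orders of growth at roots of unity were used in \cite{CR,RS}, and the P\'olya--Carlson theorem in \cite{Rue}. Digit sets governed by tilings appear in \cite{KS,Taf}. The main new steps are a structure theorem for the solutions (Theorem \ref{structure}) and an average over scales which isolates a single base.

\section{The idea of proof: from representation functions to infinite products}

Let $\CC[[T]]$ be the ring of all formal sums $C=\sum_{n\ge1}c_nT_n$. It is an integral domain, and $C$ is a unit if and only if its constant term $C(\zero)=c_1$ is non-zero. For a polynomial $C$ we write $C(\one)=\sum c_n$. For $f\in1+x\CC[[x]]$, define
$$f^C=\prod_{n\ge1}f(x^n)^{c_n},$$
so that $(f^C)^{C'}=f^{CC'}$. Every such $f$ equals $(1-x)^{-C}$ for a unique $C$, and $f$ has integer coefficients if and only if $C$ does. If $\log f=\sum a_nx^n$, then
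\begin{equation}\label{mob}
a_n=\sum_{j\mid n}\frac{c_{n/j}}{j},\qquad c_n=\sum_{j\mid n}\frac{\mu(j)a_{n/j}}{j}.
\end{equation}
The functions $(1-x)^{-C}$ with $C\in\ZZ[T]$ are exactly the $H\in\QQ(x)$ with $H(0)=1$ whose zeros and poles in $\CC$ are roots of unity. The order of the pole at $x=1$ is $C(\one)$.

Translating $\A$ only shifts $r_\M(n,\A)$, so we always assume $0\in\A$. The series $f_\A(x)=\sum_{a\in\A}x^a$ satisfies
$$f_\A^D=\sum_{n\ge0}r_\M(n,\A)x^n.$$
For infinite $\A$ the coefficients on the right are not eventually zero. They eventually agree with a polynomial of degree $d$ if and only if $f=f_\A$ solves
\begin{equation}\label{eq}
f(x^{b_0})^{e_0}\cdots f(x^{b_m})^{e_m}=\frac{P(x)}{(1-x)^{d+1}}
\end{equation}
for some $P\in\ZZ[x]$ with $P(0)=1$ and $P(1)\ne0$. Any solution of (\ref{eq}) forces $\M$ to be primitive, because almost all coefficients of the right side are non-zero.

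Under their hypothesis, Li and Ma proved that (\ref{eq}) with $d=0$ has no solution even in $\CC[[x]]$ \cite[Theorem 2.2]{LM}. We obtain the exact condition here too. Let $D^\circ$ be the product, with multiplicity, of the irreducible factors of $D$ in $\ZZ[T]$ that have constant term zero. It is defined up to sign.

\begin{theorem}\label{formal}
Let $d\ge0$. There exist $f\in\CC[[x]]$ and $P\in\ZZ[x]$ with $P(0)=1$, $P(1)\ne0$ satisfying {\rm(\ref{eq})} if and only if $\M$ is primitive and $D^\circ(\one)$ divides $d+1$.
\end{theorem}

\begin{remark}\label{LMrem}
Suppose that $m\ge1$ and $\ord_pb_0>\ord_pb_i$ for $i\ge1$. Let $D=D'D''$ with $D'(\zero)\ne0$. The least index occurring in $D''$ is $b_0$. The part of $D$ of highest degree in $T_p$ is a single term. Hence the corresponding parts of $D'$ and $D''$ are single terms, with indices whose product is $b_0$. These indices must be $1$ and $b_0$, so $D'$ is constant. Thus $\M$ has no Moser factor, and $|D^\circ(\one)|=h/\gcd(e_0,\dots,e_m)\ge2$. So Theorems \ref{poly} and \ref{formal} contain both versions of the theorem of Li and Ma.
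\end{remark}

The plan is as follows. Section 3 constructs solutions from complements. In Section 4 we assume that $f^D$ is rational and write $f$ as a polynomial times $(1-x)^{-\GG}$. Then $\GG$ is a rational function of finitely many $T_p$. The slow growth of $f$ forces $\GG$ to be supported on finitely many geometric progressions, each of which carries a complement. In Section 5 we use the fact that the coefficients of $f_\A$ are $0$ or $1$ to find a complement with $0<\bar s<1$. Such a complement requires a Moser factor. Section 6 completes the proofs.

\section{Complements and digit products}

By (\ref{strings}), a polynomial $E(T_k)$ divides $D$ if and only if $E$ divides every $D_v$. For $n\ge2$, the value $\Phi_n(1)$ is $p$ if $n$ is a power of the prime $p$, and is $1$ otherwise. Applying these facts to $D/\gcd(e_0,\dots,e_m)$ shows that each $N_k$, and hence $N$, divides $h/\gcd(e_0,\dots,e_m)$. Moreover,
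\begin{equation}\label{Mos}
\M\text{ has a Moser factor}\iff N>1.
\end{equation}
Indeed, $\Phi_p$ divides $1+y+\dots+y^{q-1}$ when $p\mid q$, and $\Phi_{p^a}(T_k)=\Phi_p(T_l)$ with $l=k^{p^{a-1}}$.

The first two lemmas adapt standard arguments on tilings of the integers \cite{Newman,CM}.

\begin{lemma}\label{int}
Every $k$-complement $s$ satisfies $N_k\bar s\in\ZZ$.
\end{lemma}

\begin{proof}
Let $L$ be a period of $s$. Let $E$ be the monic greatest common divisor of $1+y+\dots+y^{L-1}$ and all the $D_v$. Each of these polynomials annihilates $s-\bar s$, and therefore so does $E$. Hence $E(1)\bar s=E*s$ is an integer. As $E$ is a product of distinct $\Phi_n$ with $n\ge2$, we have $E(1)\mid N_k$.
\end{proof}

\begin{lemma}\label{std}
Let $p$ be a prime, and suppose that $\Phi_{p^a}(T_k)\mid D$ for all $a$ in a non-empty finite set $I$ of positive integers. For each $1\le j<p^{|I|}$ there is a $k$-complement with values in $\{0,1\}$ and mean $j/p^{|I|}$.
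\end{lemma}

\begin{proof}
Put $L=p^{\max I}$. Divide $\{0,\dots,L-1\}$ into $p^{|I|}$ classes of equal size according to the digits of $p^{a-1}$, $a\in I$, in base $p$. The generating polynomial of a class is a monomial times the product of the $\Phi_{p^a}(y)$ with $1\le a\le\max I$, $a\notin I$. Its product with any $D_v$ is divisible by $1+y+\dots+y^{L-1}$. So the $L$-periodic indicator of each class is a $k$-complement. Add $j$ of them.
\end{proof}

Write $[x]_k=1+x+\dots+x^{k-1}$. The \emph{digit product} of a $k$-complement $s$ is
\begin{equation}\label{F}
F_{k,s}(x)=\prod_{j\ge0}[x^{k^j}]_k^{\,s(j)}=(1-x)^{-(1-T_k)\sum_{j\ge0}s(j)T_k^j}.
\end{equation}

\begin{lemma}\label{FD}
We have $F_{k,s}^D=(1-x)^{-C}$ with $C\in\ZZ[T]$ and $C(\one)=h\bar s$.
\end{lemma}

\begin{proof}
The coefficients of $D_v(y)\sum_{j\ge0}s(j)y^j$ are eventually equal to $D_v(1)\bar s$. Multiplication by $1-y$ therefore gives a polynomial with value $D_v(1)\bar s$ at $y=1$. Now use (\ref{strings}).
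\end{proof}

The poles other than $x=1$ can be removed by a polynomial factor.

\begin{lemma}\label{kill}
Let $\M$ be primitive, and let $H=(1-x)^{-C}$ with $C\in\ZZ[T]$ and $C(\one)=d+1$. There are $n\ge2$ and $\ell\ge1$ with the following property. For any positive integers $a_1,\dots,a_\ell\equiv1\pmod n$, the polynomial $Q=\prod_{j}[x^{a_j}]_n$ satisfies
$$Q^DH=\frac{P(x)}{(1-x)^{d+1}},\qquad P\in\ZZ[x],\quad P(0)=1,\quad P(1)\ne0.$$
\end{lemma}

\begin{proof}
Choose $n$ and $\ell$ so that all poles of $H$ are $n$-th roots of unity and have order at most $\ell$. Let $\zeta^n=1\ne\zeta$. By primitivity $\zeta^{b_i}\ne1$ for some $i$, and then $Q(x^{b_i})$ vanishes to order at least $\ell$ at $\zeta$. So $P=(1-x)^{d+1}Q^DH$ is a polynomial. It lies in $1+x\ZZ[[x]]$, and $P(1)\ne0$ because $Q(1)\ne0$.
\end{proof}

\begin{proposition}\label{constr}
Let $s$ be a non-constant $k$-complement with values in $\{0,1\}$. Then $F_{k,s}=f_\B$ for a set $\B$ which is not eventually periodic, and $f_\B^D$ is rational. If $\M$ is primitive, there is an infinite set $\A$ for which $r_\M(n,\A)$ is eventually a polynomial of degree $h\bar s-1$.
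\end{proposition}

\begin{proof}
The set $\B$ consists of the integers whose digits in base $k$ vanish at the positions $j$ with $s(j)=0$. It is infinite. Let $L$ be a period of $s$, and let $s(j_0)=0$ with $j_0\ge0$. Modulo $k^{j_0+1+JL}$, each element of $\B$ has the form
$$c+k^{j_0+1}\sum_{0\le j<J}c_jk^{jL},\qquad 0\le c<k^{j_0},\quad 0\le c_j<k^{L-1}.$$
So the proportion of residue classes met by $\B-\B$ is at most $((2k^{L-1}-1)/k^L)^J$, which tends to $0$ as $J\to\infty$. Hence $\B-\B$ has density zero. In particular, $\B$ is not eventually periodic. The series $H=f_\B^D$ is rational by Lemma \ref{FD}.

Let $\M$ be primitive, and take $n,\ell$ from Lemma \ref{kill}. Since $\B-\B$ has density zero, there is a positive $a_1\equiv1\pmod n$ such that none of $a_1,2a_1,\dots,(n-1)a_1$ lies in $\B-\B$. Then $[x^{a_1}]_nf_\B$ is again the generating function of a set. Its difference set is a finite union of translates of $\B-\B$, so the step can be repeated. After $\ell$ steps we have $f_\A=Qf_\B$ with $Q$ as in Lemma \ref{kill}.
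\end{proof}

\section{Solving the equation with digit products}

In this section we prove that digit products account for all solutions of moderate growth. An integer $k\ge2$ which is not a perfect power will be called a \emph{base}. Two distinct bases are multiplicatively independent.

\begin{theorem}\label{structure}
Let $f\in1+x\ZZ[[x]]$ have polynomially bounded coefficients, and suppose that $f^D$ is rational. Then
\begin{equation}\label{fact}
f(x)=R(x)\prod_{i=1}^{\ell}F_{k_i,s_i}(x^{u_i}),
\end{equation}
where $\ell\ge0$, $R\in\QQ(x)$, the $k_i$ are bases, $s_i$ is a non-constant $k_i$-complement, and the $u_i$ are positive integers. Moreover, $u_i/u_j\notin k_i^{\ZZ}$ whenever $i\ne j$ and $k_i=k_j$.
\end{theorem}

Conversely, Lemma \ref{FD} shows that $f^D$ is rational whenever $f$ has the form (\ref{fact}). We fix $f$ as in the theorem and begin by removing its non-cyclotomic part.

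\begin{lemma}\label{Q}
We have $f=Qg$, where $Q\in\ZZ[x]$, $Q(0)=1$, and $g^D=(1-x)^{-C}$ with $C\in\ZZ[T]$. The function $g$ is holomorphic and has no zeros in $|x|<1$, and
\begin{equation}\label{logbd}
\bigl|\log|g(x)|\bigr|\ll\log\frac{2}{1-|x|}.
\end{equation}
\end{lemma}

\begin{proof}
By Fatou's theorem on rational series with integer coefficients, $f^D$ is a quotient of coprime integer polynomials with constant term $1$. It has no poles in the unit disk, so by Kronecker's theorem its poles are roots of unity. Hence $f^D=P(x)(1-x)^{-C}$, where $C\in\ZZ[T]$, $P\in\ZZ[x]$, $P(0)=1$, and no root of $P$ is a root of unity.

Call two non-zero algebraic numbers equivalent if a positive power of one equals a positive power of the other. Let $Y$ be the union of the finitely many classes that contain a root of $P$. We claim that on each of these classes the equation
\begin{equation}\label{div}
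\sum_ie_i\,\nu(\beta^{b_i})=\ord_\beta P
\end{equation}
has exactly one finitely supported solution $\nu$, and that its values are non-negative integers.

First take a class inside the unit disk. Then $\nu(\beta)=\ord_\beta f$ is a solution. Its support is finite, since $f(\beta^{b_0})=0$ implies $P(\beta)=0$. Suppose that the difference $\nu'$ of two finitely supported solutions is not zero. Choose $\beta$ so that $\beta^{b_0}$ is a point of least modulus in the support of $\nu'$. Then $\sum e_i\nu'(\beta^{b_i})=e_0\nu'(\beta^{b_0})\ne0$, a contradiction.

The reciprocals of the roots of $P$ are algebraic integers and are not roots of unity. By Kronecker's theorem, every class in $Y$ therefore has a Galois conjugate inside the unit disk. Equation (\ref{div}) is invariant under the Galois group, and the claim follows.

By uniqueness, the resulting function $\nu$ on $Y$ is Galois invariant. So $Q=\prod_{\beta\in Y}(1-x/\beta)^{\nu(\beta)}$ lies in $\QQ[x]$, and $Q^D=P$ by (\ref{div}). Each root of $Q$ is a power of a root of $P$, so its reciprocal is an algebraic integer. Thus $Q\in\ZZ[x]$.

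Every zero of $f$ in the unit disk lies in $Y$, so $f$ and $Q$ have the same zeros there, with the same multiplicities. Hence $g=f/Q$ is holomorphic and zero-free in the disk, and $|g(x)|\ll(1-|x|)^{-c}$ for some $c$. The identity
$$g(x^{b_0})^{e_0}=(1-x)^{-C}\prod_{i\ge1}g(x^{b_i})^{-e_i}$$
gives a bound of the same kind for $1/g$. This proves (\ref{logbd}).
\end{proof}

We use the following notation for the rest of the section.
\begin{itemize}
\item $g=(1-x)^{-\GG}$, where $\GG=\sum g_nT_n$ and $g_n\in\ZZ$. Thus $D\GG=C$.
\item $\log g=\sum a_nx^n$. The $a_n$ are real.
\item $\mathcal P$ is a non-empty finite set of primes containing every $p$ for which $T_p$ occurs in $D$ or $C$.
\item $\NN'$ and $\QQ'$ are the multiplicative monoid and group generated by $\mathcal P$.
\item $\Lambda=\ZZ[T_p^{\pm1}:p\in\mathcal P]$ is the group ring of $\QQ'$, with basis $T_w$, $w\in\QQ'$.
\end{itemize}
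As $\CC[[T]]$ is a domain, $D\GG=C$ implies that $\GG$ involves only the $T_p$ with $p\in\mathcal P$. In this section $T$ stands for these variables. Taking the $n$-th Fourier coefficient of $\log|g|$ on the circle $|x|=e^{-1/n}$, we get $a_n\ll\log 2n$ from (\ref{logbd}). By (\ref{mob}), $g_n\ll\log2n$ for $n\in\NN'$. So $\GG$ converges absolutely in the open unit polydisk.

The next lemma is a Kronecker theorem in several variables; for related results see \cite{BCNZ}. We use the theorem of Boyd \cite{Boyd} and Smyth \cite{Smyth}: if $0\ne E\in\ZZ[T]$ and $\log|E|$ has mean zero on the unit torus, then $E$ is, up to sign and a Laurent monomial, a product of factors $\Phi_n(T_w)$ with $w\in\QQ'$, $w\ne1$.

\begin{lemma}\label{kron}
There are $w_1,\dots,w_n\in\NN'\setminus\{1\}$, with $n\ge0$, such that $\GG\prod_j(1-T_{w_j})\in\Lambda$.
\end{lemma}

\begin{proof}
Write $\GG=A/E$ with $A,E$ coprime in $\ZZ[T]$. Since $\GG$ has integer coefficients, $E$ has content $1$. In the open polydisk every zero of $E$ is a zero of $A$. The zero set of $E$ has pure codimension one, whereas the common zeros have codimension at least two. So $E$ has no zeros in the polydisk, and in particular $E(\zero)\ne0$.

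We show that $E(\zero)=\pm1$ by Fatou's argument. Multiply every variable by a new indeterminate $z$. This is an automorphism of $\QQ[T,z^{\pm1}]$, and $z\nmid E(zT)$. Hence $A(zT)$ and $E(zT)$ are coprime in $\QQ(T)[z]$. Clearing denominators in a B\'ezout identity and using $A=E\GG$, we get
$$\Delta=E(zT)\,W,\qquad 0\ne\Delta\in\ZZ[T],\quad W\in\ZZ[T][[z]].$$
No prime element $\varpi$ of $\ZZ[T]$ divides all coefficients of $E(zT)$: it would divide $E(\zero)$, hence be an integer, and hence divide the content of $E$. As $(\ZZ[T]/\varpi)[[z]]$ is a domain, the prime factors of $\Delta$ can be cancelled from $W$ one at a time. So $E(zT)$ is a unit of $\ZZ[T][[z]]$, and $E(\zero)=\pm1$.

For each $\omega$ in the unit torus, Jensen's formula now shows that $\log|E(z\omega)|$ has mean zero on $|z|=1$. Integrating over $\omega$, we may apply the theorem of Boyd and Smyth. Cyclotomic polynomials are reciprocal up to sign, so we may take $w>1$ in each factor $\Phi_n(T_w)$. If $w$ were not an integer, $T_w$ would take every non-zero value at points of the polydisk with non-zero coordinates, and $E$ would vanish at such a point. Hence $w\in\NN'$. Finally, $\Phi_n(T_w)$ divides $1-T_{w^n}$.
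\end{proof}

Let $\omega$ be a character of finite order of $\QQ'$, and let $\sigma>0$. We indicate the substitution $T_p=\omega(p)p^{-\sigma}$ by $[\omega,\sigma]$. For $A\in\Lambda$ we write $A(\omega)$ for the value at $T_p=\omega(p)$.

\begin{lemma}\label{twist}
For every such $\omega$, we have $\GG[\omega,\sigma]=O_\omega(1/\sigma)$ as $\sigma\to0^+$.
\end{lemma}

\begin{proof}
Chevalley \cite[Th\'eor\`eme 1]{Chev} proved the following. Given a finitely generated subgroup $U$ of $\QQ^\times$ and $n\ge1$, there is a modulus $q$, prime to any prescribed positive integer, such that every element of $U$ congruent to $1$ modulo $q$ lies in $U^n$. Apply this to $U=\pm\QQ'$, with $\omega(-1)=1$, with $n$ the order of $\omega$, and with $q$ prime to all $p\in\mathcal P$. It follows that $\omega$ is the restriction of an even Dirichlet character $\chi$ modulo $q$.

Since $\chi$ is even, $\chi(n)=\sum_{j=1}^q\lambda_j\cos(2\pi jn/q)$ with constants $\lambda_j$. Therefore
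$$\Theta(t):=\sum_{n\ge1}a_n\chi(n)e^{-nt}=\sum_{j=1}^q\lambda_j\log\bigl|g(e^{2\pi\ii j/q-t})\bigr|.$$
This is $O(\log(2/t))$ for $0<t\le1$ by (\ref{logbd}), and $O(e^{-t})$ for $t\ge1$. By (\ref{mob}), $\sum|a_n|n^{-\sigma}$ converges for $\sigma>0$, and
$$\Gamma(\sigma)L(1+\sigma,\chi)\,\GG[\omega,\sigma]=\int_0^\infty\Theta(t)t^{\sigma-1}\,dt=O(\sigma^{-2}).$$
Now $\Gamma(\sigma)\sim1/\sigma$, and $|L(1+\sigma,\chi)|\gg1$ by Dirichlet's non-vanishing theorem.
\end{proof}

This bound separates the bases from one another.

\begin{lemma}\label{pf}
Let $X=A/\prod_{j=1}^n(1-T_{w_j})$ with $A\in\Lambda$ and $w_j\in\NN'\setminus\{1\}$. Suppose that $X[\omega,\sigma]=O_\omega(1/\sigma)$ for every character $\omega$ of finite order. Then
\begin{equation}\label{simple}
X=\sum_{k\in\mathcal K}\frac{A_k}{1-T_k^L}
\end{equation}
for some $L\ge1$, some finite set $\mathcal K\subset\NN'$ of bases, and some $A_k\in\Lambda$.
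\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $w_n=l^a$ with $l$ a base. By induction, $(1-T_{w_n})X$ has the form (\ref{simple}). We may replace $L$ by a multiple, so assume $a\mid L$. Then, with new numerators,
\begin{equation}\label{double}
X=\sum_{k\in\mathcal K}\frac{A_k}{(1-T_k^L)(1-T_l^L)}.
\end{equation}
It suffices to prove that each $A_k$ lies in the ideal $(1-T_k^L,1-T_l^L)$ of $\Lambda$.

Fix $k$, and let $U\subset\QQ'$ be generated by $k^L$ and $l^L$. We must show that $A_k$ vanishes in $\ZZ[\QQ'/U]$. Let $\mathcal K'$ consist of the elements of $\mathcal K$ that have finite order in $\QQ'/U$, and put
$$B=\prod_{k'\in\mathcal K\setminus\mathcal K'}(1-T_{k'}^L).$$
Let $\omega$ be a character of finite order of $\QQ'/U$ with $B(\omega)\ne0$. By (\ref{double}),
\begin{equation}\label{rel}
0=\lim_{\sigma\to0^+}\sigma^2X[\omega,\sigma]=\frac1{L^2\log l}\sum_{\substack{k'\in\mathcal K'\\ \omega(k')^L=1}}\frac{A_{k'}(\omega)}{\log k'}.
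\end{equation}

The numbers $1/\log k'$ with $k'\in\mathcal K'$ are linearly independent over $\overline{\QQ}$. This is clear if $k=l$, since then $\mathcal K'=\{l\}$. Otherwise $\theta=\log k/\log l$ is irrational, hence transcendental by the Gelfond--Schneider theorem. We have $\log k'=(\alpha_{k'}\theta+\beta_{k'})\log l$ with pairwise non-proportional rational vectors $(\alpha_{k'},\beta_{k'})$. The rational functions $1/(\alpha_{k'}y+\beta_{k'})$ are linearly independent, because at most one is constant and the others have distinct poles. This proves the assertion.

So (\ref{rel}) gives $A_k(\omega)=0$. Thus $A_kB$ vanishes at every character of finite order of $\QQ'/U$. This group is finitely generated, so each of its finite subsets embeds in a finite quotient. Hence $A_kB=0$ in $\ZZ[\QQ'/U]$. No factor $1-T_{k'}^L$ of $B$ is a zero divisor in that ring, since $k'$ has infinite order. Therefore $A_k$ vanishes there.
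\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By the last three lemmas, $\GG$ has the form (\ref{simple}). A base $k\in\NN'$ is part of a basis of the free abelian group $\QQ'$. So the $\Phi_n(T_k)$ are prime elements of $\Lambda$, and they are pairwise non-associate as $n$ and $k$ vary. Since $D\GG\in\Lambda$, it follows that for $k\in\mathcal K$ and $n\mid L$, the prime $\Phi_n(T_k)$ divides $D$ or $A_k$.

Write $A_k=\sum_uT_uA_{k,u}(T_k)$, where $u$ runs over representatives of $\QQ'/k^\ZZ$ and $A_{k,u}\in\ZZ[y^{\pm1}]$. Each $\Phi_n$ with $n\mid L$ divides all $D_v$ or all $A_{k,u}$. Hence
\begin{equation}\label{DA}
1-y^L\mid D_vA_{k,u}\qquad\text{for all }u,v.
\end{equation}
As $D_v(1)>0$ for some $v$, we have $1-y\mid A_{k,u}$. Define an $L$-periodic integer sequence $s$ by
$$\frac{A_{k,u}}{1-y}\equiv\sum_{j=0}^{L-1}s(j)y^j\pmod{1-y^L}.$$
By (\ref{DA}), every $D_v*s$ is constant. Also
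$$\frac{A_{k,u}}{1-y^L}-(1-y)\sum_{j\ge0}s(j)y^j\in\ZZ[y^{\pm1}].$$
Both facts persist when an integer is added to $s$, so we may assume $\min s=0$. Discarding the zero sequences, we obtain
$$\GG=B_0+\sum_{i=1}^\ell T_{u_i}(1-T_{k_i})\sum_{j\ge0}s_i(j)T_{k_i}^j,\qquad B_0\in\Lambda,$$
where the $s_i$ are non-constant $k_i$-complements.

Any two of the progressions $u_ik_i^{\ZZ}$ have at most one common point. So each of them contains infinitely many points of the support of $\GG$, and in particular contains a positive integer. We may therefore suppose that the representatives $u_i$ were chosen to be positive integers. Then $B_0$ is a difference of power series, so $B_0\in\ZZ[T]$. By (\ref{F}), equation (\ref{fact}) holds with $R=Q\cdot(1-x)^{-B_0}$.
\end{proof}

\section{Behaviour near $x=1$}

In this section $f=f_\A$, and $f^D$ is rational. Let $h\delta$ be the order of its pole at $x=1$. Take the factorization (\ref{fact}), and let $\delta_0\in\ZZ$ be the order of the pole of $R$ at $1$. By Lemma \ref{FD},
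\begin{equation}\label{delta}
\delta=\delta_0+\bar s_1+\dots+\bar s_\ell.
\end{equation}
For $t>0$ we have $f(e^{-b_mt})^h\le f^D(e^{-t})\le f(e^{-b_0t})^h$ and $f(e^{-t})\le1/(1-e^{-t})$. Hence
\begin{equation}\label{size}
f(e^{-t})\asymp t^{-\delta}\quad(t\to0^+),\qquad\delta\le1.
\end{equation}

\begin{theorem}\label{small}
If $\A$ is not eventually periodic, then $\M$ has a complement $s$ with $0<\bar s<1$ and $\bar s\le\delta$.
\end{theorem}

Assume that $\A$ is not eventually periodic. Then $f$ is not rational, because a linear recurrent sequence with finitely many values is eventually periodic. So $\ell\ge1$. Let $L$ be a common period of the $s_i$, and put
$$k=k_1,\qquad K=k^L,\qquad I=\{i:k_i=k\},\qquad c_i(j)=\bar s_i-s_i(j).$$
For a base $l$ and $\re z>0$, define
$$\kappa_l(z)=\log\frac{[e^{-\re z}]_l}{|[e^{-z}]_l|}.$$
This function is continuous. It is $O(|z|)$ near $0$ and $O(e^{-\re z})$ for $\re z\ge1$. Since $[x]_l=(1-x^l)/(1-x)$, telescoping gives
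\begin{equation}\label{tele}
\sum_{j\in\ZZ}\kappa_l(l^jz)=\log\frac{|z|}{\re z}.
\end{equation}
Put
$$V_i(z)=\sum_{j\in\ZZ}c_i(j)\kappa_{k_i}(k_i^ju_iz),\qquad
\Psi(z)=\sum_{i\in I}V_i(z)-\delta\log\frac{|z|}{\re z}.$$
The series converge locally uniformly, and $\Psi(Kz)=\Psi(z)$.

\begin{lemma}\label{Psi}
We have $\Psi\le0$. If $\delta=1$, then $\int_{-\infty}^{\infty}e^{2\Psi(1+\ii\tau)}\,d\tau<\infty$.
\end{lemma}

\begin{proof}
Fix $z$. By (\ref{F}) and (\ref{tele}), as $t\to0^+$,
\begin{align*}
\log\frac{|F_{k_i,s_i}(e^{-u_itz})|}{F_{k_i,s_i}(e^{-u_it\re z})}
&=-\sum_{j\ge0}s_i(j)\kappa_{k_i}(k_i^ju_itz)\\
&=V_i(tz)-\bar s_i\log\frac{|z|}{\re z}+O(t).
\end{align*}
Including the factor $R$ and using (\ref{delta}), we get
\begin{equation}\label{ratio}
\log\frac{|f(e^{-tz})|}{f(e^{-t\re z})}=\sum_{i=1}^\ell V_i(tz)-\delta\log\frac{|z|}{\re z}+o(1).
\end{equation}
The function $\tau\mapsto V_i(e^\tau z)$ is continuous and has period $L\log k_i$. Its integral over a period is
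$$\sum_{j=0}^{L-1}c_i(j)\int_{-\infty}^\infty\kappa_{k_i}(e^\tau z)\,d\tau=0.$$
For $i\notin I$ the ratio $\log k/\log k_i$ is irrational. By equidistribution, the sequence $V_i(K^{-n}z)$ then has mean zero. For $i\in I$ it is constant. Writing $\varphi_n(z)=|f(e^{-z/K^n})|/f(e^{-\re z/K^n})$, we deduce from (\ref{ratio}) that
\begin{equation}\label{mean}
\Psi(z)=\lim_{J\to\infty}\frac1J\sum_{J<n\le2J}\log\varphi_n(z).
\end{equation}
The coefficients of $f$ are non-negative, so $\varphi_n\le1$ and $\Psi\le0$.

Let $\delta=1$ and $t=K^{-n}$. The coefficients of $f$ are $0$ or $1$, so Parseval's identity and (\ref{size}) give
$$\int_{-\pi/t}^{\pi/t}\varphi_n(1+\ii\tau)^2\,d\tau=\frac{2\pi f(e^{-2t})}{t\,f(e^{-t})^2}\le c,$$
with $c$ independent of $n$. By (\ref{mean}) and the inequality between geometric and arithmetic means,
$$e^{2\Psi}\le\liminf_{J\to\infty}\frac1J\sum_{J<n\le2J}\varphi_n^2.$$
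By Fatou's lemma, the integral of $e^{2\Psi(1+\ii\tau)}$ over any bounded interval is at most $c$.
\end{proof}

We now compute the growth of $\Psi$ at the boundary. Let $\eta$ be a positive rational number. Let $I(\eta)$ be the set of $i\in I$ such that $k^ju_i\eta\in\ZZ$ for some $j$. For $i\in I(\eta)$, let $j_i(\eta)$ be the largest $j\in\ZZ$ with $k^ju_i\eta\notin\ZZ$. Define
$$\rho(\eta)=\sum_{i\in I(\eta)}c_i(j_i(\eta)).$$

\begin{lemma}\label{order}
For every $\eta$ we have $\rho(\eta)\le\delta$ and $\rho(\eta)<1$.
\end{lemma}

\begin{proof}
Let $q$ be $k$ times the denominator of $\eta$. Let $\avg_a$ denote the average over $1\le a\le q$ with $(a,q)=1$. We claim that, as $w\to0$ in the sector $|\im w|\le\re w$,
\begin{equation}\label{galois}
\avg_a\Psi(2\pi\ii a\eta+w)=(\rho(\eta)-\delta)\log\frac1{|w|}+O(1).
\end{equation}
Put $z=2\pi\ii a\eta+w$. Then $\log(|z|/\re z)=\log(1/|w|)+O(1)$. It remains to study the series $V_i(z)$ for $i\in I$.

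Choose $j^*\ge0$ so that the denominator $q^*$ of $k^{j^*}u_i\eta$ is prime to $k$. Then $q^*\mid q$, and $q^*$ is the denominator of $k^ju_i\eta$ for all $j\ge j^*$. For these $j$, as $a$ varies, $\exp(-2\pi\ii ak^ju_i\eta)$ takes each primitive $q^*$-th root of unity $\zeta$ equally often. Hence
$$\avg_a\kappa_k(k^ju_iz)=\phi(k^ju_iw),\qquad
\phi(w)=\avg_\zeta\log\frac{[e^{-\re w}]_k}{|[\zeta e^{-w}]_k|}.$$
Since $(q^*,k)=1$, we have $[\zeta]_k\ne0$. So, in the sector, $\phi(w)=\phi(0)+O(|w|)$ for $|w|\le1$, and $\phi(w)=O(e^{-\re w})$ for $|w|\ge1$. The partial sums of $c_i$ are bounded. Splitting the sum where $k^ju_i|w|$ passes $1$, we obtain
$$\sum_{j\ge j^*}c_i(j)\phi(k^ju_iw)=O(1).$$

For $j$ below a fixed bound, the terms of $V_i(z)$ are $O(k^j)$ and contribute $O(1)$. Finitely many $j<j^*$ remain. Such a term is bounded unless $\zeta=\exp(-2\pi\ii ak^ju_i\eta)$ satisfies $\zeta^k=1\ne\zeta$. As $(a,q)=1$, this happens exactly when $i\in I(\eta)$ and $j=j_i(\eta)$. In that case $\zeta$ is a simple zero of $[x]_k$, and the term is $c_i(j)\log(1/|w|)+O(1)$. This proves (\ref{galois}).

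Since $\Psi\le0$, we get $\rho(\eta)\le\delta\le1$. Suppose that $\rho(\eta)=1$. Then $\delta=1$, and the average in (\ref{galois}) is bounded. All its terms are non-positive, so the term with $a=1$ is bounded. Take $w=K^{-n}(1+\ii\tau)$ with $|\tau|\le1$, and use $\Psi(Kz)=\Psi(z)$. We find that
$$\Psi\bigl(1+\ii(2\pi\eta K^n+\tau)\bigr)$$
is bounded below, uniformly for $|\tau|\le1$ and large $n$. This contradicts the integrability in Lemma \ref{Psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We first show that $\rho$ is not identically zero. The progressions $u_ik^\ZZ$, $i\in I$, are disjoint. Define $\gamma(u_ik^j)=s_i(j)-s_i(j-1)$ for $i\in I$ and $j\in\ZZ$, and let $\gamma$ vanish at all other positive rationals. Since the $s_i$ are non-constant, $\gamma\ne0$. The Abel sum of $\sum_{j>j_0}(s_i(j)-s_i(j-1))$ is $\bar s_i-s_i(j_0)$. Therefore
$$\rho(\eta)=\lim_{\sigma\to0^+}\sum_{n\ge1}\gamma(n/\eta)n^{-\sigma}.$$
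Choose $\eta$ with $\gamma(1/\eta)\ne0$. Only finitely many primes divide the integers $n$ with $\gamma(n/\eta)\ne0$; let $\Pi$ be their product. By M\"obius inversion,
$$\sum_{j\mid\Pi}\mu(j)\rho(\eta/j)=\gamma(1/\eta)\ne0.$$

Now fix any $\eta$ with $\rho(\eta)\ne0$, and put
$$S(n)=\sum_{i\in I(\eta)}s_i(j_i(\eta)+n).$$
This is a $k$-complement. We have $I(k^{-n}\eta)=I(\eta)$ and $j_i(k^{-n}\eta)=j_i(\eta)+n$, so $\rho(k^{-n}\eta)=\bar S-S(n)$. In particular $S$ is not constant. Then $s=S-\min S$ is a $k$-complement with
$$0<\bar s=\max_n\rho(k^{-n}\eta).$$
Lemma \ref{order} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{poly}, \ref{rec}, \ref{deg} and \ref{formal}}

\begin{proof}[Proof of Theorem \ref{rec}]
Suppose that $\A$ is not eventually periodic and that $f_\A^D$ is rational. Theorem \ref{small} gives a $k$-complement whose mean is not an integer. By Lemma \ref{int}, $N_k>1$, so $\M$ has a Moser factor by (\ref{Mos}).

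Thus, if $\M$ has no Moser factor, $f_\A^D$ is not rational. It has integer coefficients and radius of convergence $1$. By the P\'olya--Carlson theorem \cite{Carlson}, such a series has the unit circle as a natural boundary. A recurrence with polynomial coefficients would give a linear differential equation with polynomial coefficients, whose solutions have only finitely many singularities. So there is no such recurrence.

If $\M$ has a Moser factor, then some $\Phi_p(T_k)$ divides $D$. Apply Lemma \ref{std} with $I=\{1\}$, and then Proposition \ref{constr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
(1) Let $f=f_\A$ solve (\ref{eq}), so that $\delta=(d+1)/h$. By (\ref{size}), $0<\delta\le1$. Suppose that $\delta=1$. The number $P(1)$ is a positive integer, and $f(x)\le1/(1-x)$ on $(0,1)$. Hence
$$1\le P(1)=\lim_{x\to1^-}(1-x)^hf^D(x)\le\prod_ib_i^{-e_i}.$$
This forces $\M=\{(1,h)\}$, which was excluded. So $0<\delta<1$. By (\ref{delta}) and Lemma \ref{int}, $j=N\delta$ is an integer, and $1\le j<N$. By (\ref{size}), $f$ is not rational. Theorem \ref{small} therefore gives a non-constant complement of level $h\bar s\le d+1$.

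(2) This is Proposition \ref{constr}.

(3) Let $h$ be a power of $p$. Every $N_k$ divides $h$, so $N=N_k$ for some $k$. Then $N=p^{|I|}$, where $I=\{a\ge1:\Phi_{p^a}(T_k)\mid D\}$. By Lemma \ref{std} and (2), all the listed degrees are attained. By (1), no others are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
For $\M=\{(1,h)\}$, take $\A=\ZZ_{\ge0}$. Let $\M\ne\{(1,h)\}$. If a suitable $\A$ exists, then $\M$ is primitive by Section 2, and $N>1$ by Theorem \ref{deg}(1). So $\M$ has a Moser factor. The converse follows from Lemma \ref{std} and Proposition \ref{constr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
\textbf{Sufficiency}: Write $D=D^\circ D'$, so that $D'$ is a unit of $\CC[[T]]$. Put $c=(d+1)/D^\circ(\one)\in\ZZ$ and $g=(1-x)^{-c/D'}$. Then $g^D=(1-x)^{-cD^\circ}$. Lemma \ref{kill} gives a polynomial $Q$ such that $f=Qg$ solves (\ref{eq}).

\textbf{Necessity}: We have seen that $\M$ must be primitive. Since $f(0)^h=1$, we may divide $f$ by $f(0)$ and assume $f(0)=1$. Write
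$$f^D=(1-x)^{-C}\prod_j(1-\alpha_jx),$$
where $C\in\ZZ[T]$, $C(\one)=d+1$, and the $\alpha_j$ are non-zero and are not roots of unity. It suffices to show that $D^\circ$ divides $C$ in $\ZZ[T]$.

Let $\Pi\ge2$ be a common multiple of all indices occurring in $D$ or $C$. Let $\NN'$ be the set of positive integers whose prime factors divide $\Pi$. Let $\mathcal O=\CC[[T_p:p\mid\Pi]]$, with maximal ideal $\mathfrak m$. The series $Z=\sum_{n\in\NN'}T_n/n$ is a unit of $\mathcal O$.

Write $\log f=\sum a_nx^n$, and let $u$ be prime to $\Pi$. Comparing the coefficients of $x^{un}$, $n\in\NN'$, in $\log f^D$ gives
$$D\sum_{n\in\NN'}ua_{un}T_n=CZ-\sum_j\sum_{n\in\NN'}\alpha_j^{un}\frac{T_n}{n}.$$
Take $u=1+\Pi t$ with $t=0,1,2,\dots$, and reduce modulo $D\mathcal O+\mathfrak m^J$. The right side becomes a finite exponential sum in $t$, with vector coefficients, which vanishes for all $t$. None of the numbers $\alpha_j^{\Pi n}$ equals $1$. By the Vandermonde determinant, $CZ\in D\mathcal O+\mathfrak m^J$. This holds for every $J$, so $C\in D\mathcal O$ by Krull's intersection theorem.

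The ring $\mathcal O$ is the completion of the local ring of the origin, and is faithfully flat over it. Hence $WC=DW'$ for some complex polynomials $W,W'$ with $W(\zero)=1$. Applying a $\QQ$-linear projection $\CC\to\QQ$ to the coefficients, we may take $W$ and $W'$ rational. No irreducible factor of $D^\circ$ divides $W$, so $D^\circ\mid C$ in $\QQ[T]$. As $D^\circ$ has content $1$, Gauss's lemma gives $D^\circ\mid C$ in $\ZZ[T]$.
\end{proof}

\section{Questions and Remarks}

\begin{remark}
Take the coefficients $(2,3,4,6)$, and let $\B$ be the set of sums of distinct powers of $4$. As noted in \cite[Section 7]{LM}, $f_\B^D=1/((1-x^2)(1-x^3))$. The set $\B-\B$ consists of the sums $\sum\varepsilon_j4^j$ with $\varepsilon_j\in\{0,\pm1\}$. It avoids $7$, $14$ and the interval $[86,170]$. So the sum
$$\A=\B+\{0,7,14\}+\{0,101\}$$
is direct. The polynomial $Q=(1+x^7+x^{14})(1+x^{101})$ vanishes at $-1$ and at the primitive cube roots of unity. Hence $f_\A^D=Q^Df_\B^D$ has its only pole at $1$. Its principal part gives $r_\M(n,\A)=216(n-860)$ for large $n$.
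\end{remark}

\begin{remark}
Several bases can occur in (\ref{fact}), even for a set. Let $s$ be the indicator of $4\ZZ$. The series $F_{6,s}(x)$ and $F_{2,s}(x^8)$ are generating functions of sets. The non-zero differences in the first set have $2$-adic order $0$, $1$ or $2$ modulo $4$, and those in the second have order $3$ modulo $4$. So their product $f$ has coefficients $0$ and $1$. By Lemma \ref{FD}, $f^D$ is rational for $D=(1+T_2+T_4+T_8)(1+T_6+T_{36}+T_{216})$.
\end{remark}

\begin{remark}
A complement of level $1$ has values in $\{0,1\}$, so parts (1) and (2) of Theorem \ref{deg} meet when $d=0$. Level $1$ allows only one non-zero $D_v$, which for a primitive form forces $b_0=1$. In particular, Theorem \ref{deg} contains the theorem of \cite{RS}.

Li and Ma had hoped to treat all forms with $b_0\ge2$ by formal power series. Theorem \ref{formal} shows that the formal equation alone does not suffice. Put $X=T_2$, $Y=T_3$, $U=X+Y+X^2Y^2$, and
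\begin{align*}
D&=(U-2XY)\bigl(1+2X+4X^2+2U(U^2+2UXY+4X^2Y^2)\bigr)\\
&=(X+X^2Y^2)(1+2X+4X^2)+Y+2(U^4-8X^3Y^3U-4X^3Y).
\end{align*}
The multinomial expansion of $U^4$ contains $12X^3Y^3U+4X^3Y$, so $D$ has non-negative coefficients. It defines a primitive form with $b_0=2$ and $h=121$. Since $D^\circ$ divides $U-2XY$, we have $D^\circ(\one)=\pm1$. So (\ref{eq}) with $d=0$ has a power series solution for a suitable $P$, although it has none of the form $f_\A$.
\end{remark}

Our results leave the following points about the degree undecided.

\textbf{Question 1}: Is the least attained degree always one less than the least level of a non-constant complement with values in $\{0,1\}$? By Theorem \ref{deg} and Lemma \ref{std}, this is so when $h$ is a prime power.

\textbf{Question 2}: Take the coefficients $(1,2,3,6,9,18)$, for which $D=(1+T_2)(1+T_3+T_9)$. By Theorem \ref{deg} and Lemma \ref{std}, the degrees $1,2,3$ are attained, and the only other candidate is $4$. Is it attained? By Theorem \ref{structure} and Lemma \ref{int}, such a set would have to combine digit products in the bases $2$ and $3$.

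\end{document}
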